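# The best constant for $p$-orthogonal sums in non-commutative $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an even integer. Pisier proved that the norm of a $p$-orthogonal sum in a non-commutative $L_p$-space is at most $3\pi p/2$ times that of its square function. We show that the best constant is $p-1$, for every even $p$. This appears to be new even for scalar functions. In particular, Burkholder's sharp constant in the upper square function inequality remains valid for non-commutative martingales when $p$ is even. The proof multiplies the terms by biased random signs and continues the bias analytically.

## §0. Introduction

In [P], Pisier extended one of the non-commutative martingale inequalities of [PX] to a much larger class of sums. Our purpose is to find the best constant in his inequality.

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $p\ge2$ be even. A finite family $d=(d_i)_{i\in I}$ in $L_p(\tau)$ is *$p$-orthogonal* if
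$$\tau(d_{i_1}^*d_{i_2}\cdots d_{i_{p-1}}^*d_{i_p})=0$$
whenever $i_1,\dots,i_p$ are distinct. Put
$$S(d,p)=\max\Big\{\big\|(\textstyle\sum d_i^*d_i)^{1/2}\big\|_p,\ \big\|(\sum d_id_i^*)^{1/2}\big\|_p\Big\}.$$
Our main result is that every such family satisfies
$$\Big\|\sum_{i\in I}d_i\Big\|_p\le(p-1)\,S(d,p),\tag{0.1}$$
and that the constant cannot be improved.

The constant in [P] is $3\pi p/2$ in general and $2p$ in the commutative case. For scalar functions, the same notion was later studied under the name "Type IV superorthogonality" in [GPRY] and [Z], and Pang [Pa] obtained a constant slightly below $2p$. For classical martingales, Burkholder [B] showed that the best constant is $p-1$. For non-commutative martingales the optimal order of growth is known (see [JX]), but we know of no earlier determination of the constant itself.

The proof in [P] expands $\|\sum d_i\|_p^p$ by Möbius inversion and bounds each term in absolute value, so the cancellation between terms is lost. We instead consider the sums $\sum(\varepsilon_i+T)d_i$, where the $\varepsilon_i$ are independent signs with mean $-T$. Their moments are polynomials in $T$, and $p$-orthogonality makes a leading coefficient vanish. Cauchy's theorem turns this into an integral identity over real values of $T$. The integrand involves only two operators at a time, so a positivity principle of Heinävaara [H] lets us estimate it through a scalar inequality. That inequality is in the spirit of Pichorides' inequality for conjugate functions [Pi].

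**Remark 0.1.** Optimality follows from [B], but there is also a simple example. On $\{0,\dots,N\}$ with the uniform probability, let $d_i(i)=-1$ and $d_i(j)=a$ for $j\neq i$, where $a=p/(N+1-p)$. These $N+1$ functions are $p$-orthogonal. As $N\to\infty$, we have $\sum d_i=Na-1\to p-1$ and $\sum d_i^2=1+Na^2\to1$.

The case $p=2$ is trivial. **Throughout, $p\ge4$ is even, $m=p-1$ and $n=p-2$.** We write $m!!=1\cdot3\cdots m$, and $g,g_i$ denote independent standard Gaussian variables.

## §1. Partitions and Hölder's Inequality

Let $f$ and $(x_i)_{i\in I}$ be self-adjoint elements of $L_p(\tau)$, and put
$$S=\Big(\sum x_i^2\Big)^{1/2},\qquad h=\sum\tau(x_i^p).$$
Passing to the diagonal of the positive matrix $[x_ix_j]$ shows that $h\le\|S\|_p^p$.

Given a partition $\pi$ of $\{1,\dots,p\}$, choose an index $i_B\in I$ for each block $B$ with $|B|\ge2$. Let $y_k=x_{i_B}$ if $k\in B$, and let $y_k=f$ if $\{k\}$ is a singleton of $\pi$. Summing over all choices, distinct or not, we set
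$$\Psi(\pi)=\sum_{(i_B)}\tau(y_1\cdots y_p),\qquad e(\pi)=\sum_{|B|\ge2}(|B|-2).$$
If $(x_i)$ is $p$-orthogonal and $f=t\sum x_i$, then Möbius inversion ([P, §1]) gives
$$\sum_\pi\Psi(\pi)\prod_{|B|\ge2}(-1)^{|B|-1}(|B|-1)!\,t^{|B|}=0.\tag{1.1}$$

For pairings, the next lemma is due to Buchholz [Bu]. Complex interpolation is used for related trace inequalities in [BH]. We will need the precise power of $h$.

**Lemma 1.1.** *If $\|f\|_p\le1$ and $\|S\|_p\le1$, then $|\Psi(\pi)|\le h^{e(\pi)/n}\le1$.*

**Proof.** By approximation we may assume that $f$ and the $x_i$ are bounded and invertible. Place $1,\dots,p$ on a circle. Give each singleton one slot, and give every other position $k$ three consecutive slots $k',k^\circ,k''$. Attach complex numbers $z_s$ to the slots, with $\operatorname{Re}z_s\ge0$ and $\sum z_s=1$.

For $k$ in a block $B$ with $|B|\ge2$, let $k_-$ and $k_+$ be its cyclic predecessor and successor in $B$. Let $l_k$ be the sum of the $z_s$ strictly between $k_-^\circ$ and $k^\circ$, and $r_k$ the sum strictly between $k^\circ$ and $k_+^\circ$. In $\Psi(\pi)$, replace the letter $x_i$ at position $k$ by
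$$S^{pz_{k'}}\cdot S^{-l_k}\operatorname{sgn}(x_i)\,|x_i|^{\,pz_{k^\circ}+l_k+r_k}\,S^{-r_k}\cdot S^{pz_{k''}}.$$
Replace the letter $f$ in slot $s$ by $\operatorname{sgn}(f)|f|^{pz_s}$. This defines a bounded analytic function $\Psi_z$.

Suppose that $\operatorname{Re}z_s=1$ for one slot $s$, and cut the circle there. Assume first that $s$ is not of the form $k^\circ$. The factor $S^{pz_s}$ or $|f|^{pz_s}$ at the cut has $L_1$-norm at most 1. In the remaining word the singletons are unitaries. In each block, the first letter is a row contraction in its index, the last is a column contraction, and the others are unitaries. Tensor these letters with the matrix units $e_{1i}$, $e_{i1}$ and $e_{ii}$ respectively, using one matrix algebra per block. This writes the sum over all indices as a corner of a product of contractions, so $|\Psi_z|\le1$.

If $s=k^\circ$, fix the index $i$ of the block containing $k$. The factor at the cut has $L_1$-norm $\tau(x_i^p)$, and the other factors of this block are unitaries. Treating the other blocks as before and summing over $i$ gives $|\Psi_z|\le h$.

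The three lines lemma now yields $|\Psi_z|\le h^{\sum_k\operatorname{Re}z_{k^\circ}}$ everywhere. Let $a_k$ be the number of positions strictly between $k_-$ and $k$, and $b_k$ the number strictly between $k$ and $k_+$. Take $pz_s=1$ at the singletons, and
$$pz_{k'}=a_k/n,\qquad pz_{k''}=b_k/n,\qquad pz_{k^\circ}=1-(a_k+b_k)/n.$$
Then $l_k=a_k/n$ and $r_k=b_k/n$, so $\Psi_z=\Psi(\pi)$. Since $\sum_{k\in B}z_{k^\circ}=(|B|-2)/n$, the lemma follows. ∎

## §2. Reduction to the Commutative Case

For self-adjoint $F,x\in L_p(\tau)$, write $\tau((F+tx)^p)=\sum_k\binom pkc_kt^k$. For a form $D(a,u)=\sum_kD_ka^{p-k}u^k$, put $D[F,x]=\sum_kD_kc_k$.

**Lemma 2.1.** *If $D\ge0$ on $\mathbb R^2$, then $D[F,x]\ge0$.*

For matrices this follows from Heinävaara's theorem [H]. Păunescu, Rădulescu and Thom [PRT] extended his construction to positive pairs in finite von Neumann algebras, by holomorphic selection of a part of the spectrum. We need self-adjoint pairs, so we include a proof, which also rests on such a selection.

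**Proof.** We may assume that $x$ is bounded and that $F$ is invertible with finite spectrum. Put $Q_k(\lambda)=\tau\big(((\lambda-F)^{-1}x)^k\big)$. The resolvent expansion gives, for $k\ge1$,
$$c_k=\binom pk^{-1}\frac pk\sum_{a\in\operatorname{sp}F}\operatorname{Res}_{\lambda=a}\lambda^{p-1}Q_k(\lambda).$$
Let $c_k^+$ be the contribution of the positive $a$, and let $c_0^+=\tau(F_+^p)$. By the symmetry $(F,x)\mapsto(-F,-x)$, it suffices to show that $\sum D_kc_k^+\ge0$.

Fix $r>0$ outside $\operatorname{sp}F$. For $\operatorname{Im}z>0$ let $R=(F-r)^{-1}(x-zF)$. If $\operatorname{Im}\omega=-\operatorname{Im}z$, then
$$(F-r)(R-\omega)=x-(z+\omega)F+\omega r\tag{2.1}$$
is a self-adjoint operator plus a non-real scalar. Hence the spectrum of $R$ avoids this horizontal line. Define
$$\Sigma(z)=\frac1{2\pi i}\oint\tau\big((\omega-R)^{-1}\big)\frac{d\omega}\omega,$$
where the contour lies below the line and surrounds the part of the spectrum located there. The function $\Sigma$ is holomorphic, and is the trace of an operator with spectrum in the closed upper half-plane. The trace of an operator lies in the convex hull of its spectrum ([Br]), so $\operatorname{Im}\Sigma\ge0$.

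Let $z=iy$ with $y$ large. Then $R/z$ is close to $-F(F-r)^{-1}$. We may therefore take $\omega=-z\lambda/(\lambda-r)$, where $\lambda$ runs over small circles around the eigenvalues $a>r$ of $F$. The operator (2.1) becomes
$$-\frac{zr}{\lambda-r}(\lambda-F)\Big(1-\frac{\lambda-r}{zr}(\lambda-F)^{-1}x\Big).$$
Taking the trace of its logarithmic derivative gives
$$\tau\big((\omega-R)^{-1}\big)d\omega=\tau\big((\lambda-F)^{-1}\big)d\lambda-\frac{d\lambda}{\lambda-r}-d\sum_{k\ge1}\frac1k\Big(\frac{\lambda-r}{zr}\Big)^kQ_k(\lambda).$$
Integrating by parts, we find $\Sigma(z)=-\sum_{k\ge0}s_k(r)z^{-k-1}$, with the real coefficients
$$s_0(r)=\tau\big((1-rF^{-1})1_{F>r}\big),\qquad s_k(r)=\frac{r^{1-k}}k\sum_{a>r}\operatorname{Res}_{\lambda=a}\frac{(\lambda-r)^k}{\lambda^2}Q_k(\lambda).$$

By the Hamburger–Nevanlinna theorem ([A, Theorem 3.2.1]), the coefficients of such an expansion of a function with non-negative imaginary part are the moments of a positive measure on $\mathbb R$. Thus $\sum D_ks_k(r)\ge0$.

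Finally, $Q_k$ has poles of order at most $k$, and for $1\le k\le p$,
$$\int_0^ar^{p-k}(\lambda-r)^k\,dr=\frac{k!\,(p-k)!}{(p+1)!}\lambda^{p+1}+O\big((\lambda-a)^{k+1}\big).$$
Hence $c_k^+=p(p+1)\int_0^\infty r^{p-1}s_k(r)\,dr$. This also holds for $k=0$, and the result follows. ∎

For the rest of this section, assume that $\|f\|_p=1$ and $\|S\|_p\le1$, and put $\delta=1-h$. For $0\le T<1$, let $\varepsilon,\varepsilon_i$ be independent signs with mean $-T$. Put $\xi=\varepsilon+T$ and $\xi_i=\varepsilon_i+T$. We define two linear functionals on polynomials of degree at most $p$ in a variable $X$ by
$$\mathcal E_T\big((a+u(X+T))^p\big)=\mathbb E\,\tau\Big(\big(af+u\sum\xi_ix_i\big)^p\Big),\qquad\mathcal E_T^0(P)=\mathbb EP(\varepsilon).$$
By Lemma 2.1, $\mathcal E_T$ is non-negative on polynomials that are non-negative on $\mathbb R$. Put $\Delta_T=\mathcal E_T^0-\mathcal E_T$.

**Proposition 2.2.** *Let $T=\tanh p\sigma$ with $\sigma>0$, and put*
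$$\Lambda=\cosh2\sigma+X\sinh2\sigma,\qquad c=\frac{\sinh2\sigma\,\sinh2m\sigma}{\cosh^2p\sigma}.$$

(i) *$\Delta_T$ vanishes on affine functions, and $\Delta_T(X^2)\ge0$.*

(ii) *$\Delta_T(\Lambda^p)\ge\dfrac p{2m}c^2\delta$.*

(iii) *If $p\ge8$, then $\Delta_T((X+T)^p)\ge-m!!\,\delta$.*

**Proof.** The first assertion of (i) is clear. Moreover, $\mathcal E_T((X+T)^2)$ is $\mathbb E\xi^2$ times an average of terms $\Psi(\pi)$, so the second follows from Lemma 1.1.

For the other parts we use Lindeberg's replacement method. Let $(\eta_i)$ and $(\zeta_i)$ be independent copies of variables $\eta,\zeta$, and let $D(a,u)=\mathbb E(a+u\eta)^p-\mathbb E(a+u\zeta)^p$. After ordering $I$, we have
$$\mathbb E\tau\Big(\big(F+\sum\eta_ix_i\big)^p\Big)-\mathbb E\tau\Big(\big(F+\sum\zeta_ix_i\big)^p\Big)=\sum_i\mathbb ED[F_i,x_i],\tag{2.2}$$
where $F_i=F+\sum_{j<i}\eta_jx_j+\sum_{j>i}\zeta_jx_j$.

(ii) We have $\Lambda=b+(X+T)\sinh2\sigma$ with $b=\cosh n\sigma/\cosh p\sigma$. Note that $b^2+c=1$ and $\mathcal E^0_T(\Lambda^p)=1$.

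We use the sharp hypercontractive inequality of Latała and Oleszkiewicz ([O]; see also [OD, Theorem 10.18]). For a centered two-valued variable $\xi$ whose two probabilities have ratio $e^{2p\sigma}$, it states that
$$\|a+u\xi\|_p^2\le a^2+\frac{\sinh2m\sigma}{\sinh2\sigma}\,u^2\,\mathbb E\xi^2\qquad(a,u\in\mathbb R).$$
With $\zeta=\xi\sinh2\sigma$, this reads $\mathbb E(a+u\zeta)^p\le(a^2+cu^2)^{p/2}$.

Let $1/W$ be a $\chi^2$ variable with $p+1$ degrees of freedom, independent of $g$, and let $\eta=g\sqrt{cW}$. For $j<p/2$ we have $(m-2j)\mathbb EW^{j+1}=\mathbb EW^j$. This gives
$$\mathbb E(a+u\eta)^p=(a^2+cu^2)^{p/2}.\tag{2.3}$$
Let $\sum K_jt^j$ be the logarithmic derivative of $\sum_{j\le p/2}t^j\mathbb EW^j/j!$. The same recursion gives
$$mK_0=1,\qquad(m-2j)K_j=2\sum_{k+l=j-1}K_kK_l\quad(1\le j<p/2).$$
So the cumulants of $W$ up to order $p/2$ are positive. Consequently the cumulants $\kappa_1,\dots,\kappa_p$ of $b+\eta$ are non-negative, and the odd ones other than $\kappa_1=b$ vanish.

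Put $\nu(\pi)=\prod_{B\in\pi}\kappa_{|B|}$. By (2.3), $\nu$ is a probability on the set of partitions. By (2.2), Lemma 2.1, the moment-cumulant formula and Lemma 1.1,
$$\mathcal E_T(\Lambda^p)\le\mathbb E\tau\Big(\big(bf+\sum\eta_ix_i\big)^p\Big)=\sum_\pi\nu(\pi)\Psi(\pi)\le1-\frac\delta n\sum_\pi\nu(\pi)e(\pi).$$

Differentiating (2.3) in $a$ gives $\mathbb E(b+\eta)^m=b$ and $\mathbb E(b+\eta)^n=1-nc/m$. Also $\kappa_2=c/m$. Under $\nu$, a given point is therefore a singleton with probability $b^2$, and belongs to a pair with probability $c(1-nc/m)$. So it belongs to a block of size at least 4 with probability $nc^2/m$. Since $e(\pi)$ is at least half the number of such points, (ii) follows.

(iii) Pinelis [Pn, Theorem 2.1] proved that $\mathbb E(\xi-t)_+^5\le\mathbb E(g-t)_+^5$ for all real $t$, whenever $\xi$ is centered with values in an interval of length 2. Integrating in $t$ raises the exponent to $n\ge6$. Applying this to $\xi$ and $-\xi$, we get $\mathbb E(a+u\xi)^n\le\mathbb E(a+ug)^n$.

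Now take $\eta=g$, $\zeta=\xi$ and $F=0$ in (2.2). The form
$$D(a,u)-(m!!-\mathbb E\xi^p)u^p+p\,\mathbb E(\xi^m)\,au^m$$
is convex in $a$ and vanishes to second order at $a=0$, so it is non-negative. Since $\mathbb E\tau(F_ix_i^m)=0$, Lemma 2.1 gives
$$\mathcal E_T((X+T)^p)\le\mathbb E\tau\Big(\big(\sum g_ix_i\big)^p\Big)-(m!!-\mathbb E\xi^p)h.$$
The Gaussian moment is a sum of $m!!$ terms $\Psi(\pi)$. Thus the right side is at most $m!!\,\delta+\mathbb E\xi^p$. ∎

## §3. The Main Inequality

We prove a slightly stronger form of (0.1).

**Theorem 3.1.** *For every finite $p$-orthogonal family $(d_i)$ in $L_p(\tau)$,*
$$\Big\|\sum d_i\Big\|_p\le(p-1)\Big(\tfrac12\big\|(\textstyle\sum d_i^*d_i)^{1/2}\big\|_p^p+\tfrac12\big\|(\sum d_id_i^*)^{1/2}\big\|_p^p\Big)^{1/p}.$$

**Proof.** Replacing $d_i$ by $\begin{pmatrix}0&d_i\\d_i^*&0\end{pmatrix}$ preserves $p$-orthogonality, so we may assume that $d_i=d_i^*$. Suppose that the inequality fails. Normalize $f=\sum d_i$ so that $\|f\|_p=1$, and put $x_i=-md_i$. Then $\|S\|_p<1$ and $\delta>0$.

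*The case $p\ge8$.* The functional $\mathcal E_T$ is a polynomial in $T$. It therefore makes sense for complex $T$, with weights $(1\mp T)/2$ on $\varepsilon_i=\pm1$. For complex $w$ put
$$Z=\cosh w+X\sinh w,\qquad T=\coth pw,\qquad H(w)=\mathcal E_T(Z^p).$$
This choice of $T$ makes $\mathcal E_T^0(Z^p)=\cosh pw-T\sinh pw=0$. Since $\sum x_i=-mf$,
$$H(w)=\mathbb E\,\tau\Big(\big((\cosh w-pT\sinh w)f+\sinh w\sum\varepsilon_ix_i\big)^p\Big).$$

The function $H$ is even, real on $\mathbb R$, and holomorphic in $|\operatorname{Im}w|<\pi/p$ except possibly at 0. As $w\to0$, the coefficient of $f$ tends to 0 and $T\sinh w\to1/p$. In the expansion of the $p$-th power, every word containing $f$ or a repeated index therefore has coefficient tending to 0. The other words have trace zero by $p$-orthogonality. Hence $H(w)/\sinh w$ is holomorphic at 0.

As $\sigma=\operatorname{Re}w\to\infty$, we have $H(w)=O(e^{-p\sigma})$. Indeed, when all $\varepsilon_i=-1$, the operator inside the $p$-th power is $O(e^{-\sigma})$. For any other choice of signs it is $O(e^\sigma)$, and the weight is $O(e^{-2p\sigma})$.

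Put $\theta=\pi/(2p)$ and apply Cauchy's theorem in the half-strip $\operatorname{Re}w>0$, $0<\operatorname{Im}w<\theta$. The form $H(w)\,dw/\sinh w$ is real along both axes. On the upper side $w=\sigma+i\theta$, the number $T=\tanh p\sigma$ is real. We obtain
$$\int_0^\infty\mathcal E_T(U)\,d\sigma=0,\qquad\text{where }U=\operatorname{Im}\frac{Z^p}{\sinh w},\quad w=\sigma+i\theta.\tag{3.1}$$
We now need the following scalar statement, whose proof is postponed.

**Sublemma 3.2.** *Let $p\ge8$ and $\sigma>0$. Put $\beta=0.28/(m\cdot m!!)$ if $m\sigma\le2$, and $\beta=0$ otherwise. There are $\alpha\ge0$, $\rho\ge0.7$ and an affine function $\ell$ such that*
$$V=\ell+\alpha X^2+\frac{\rho\cos\theta}{2\sinh m\sigma\,\sinh2\sigma}\,\Lambda^p+\beta(X+T)^p$$
*satisfies $V\ge U$ on $\mathbb R$, with equality at $X=\pm1$.*

Since $\mathcal E_T^0(V)=\mathcal E_T^0(U)=0$, positivity gives $\mathcal E_T(U)\le-\Delta_T(V)$. By (3.1) and Proposition 2.2,
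$$0\ge\delta\left(0.7\,\frac{p\cos\theta}m\int_0^\infty\frac{\sinh2\sigma\,\sinh m\sigma\,\cosh^2m\sigma}{\cosh^4p\sigma}\,d\sigma-\frac{0.56}{m^2}\right).\tag{3.2}$$
Here $p\cos\theta\ge m$. The function $y^{-2}\log\cosh y$ decreases and $4p^2/m^2\le21/4$, so $\cosh^4p\sigma\le\cosh^{21/4}m\sigma$. By integration by parts and Jensen's inequality, the first term in the parentheses is at least
$$\frac{1.4}{m^2}\int_0^\infty\frac{y\sinh y}{\cosh^{13/4}y}\,dy=\frac{1.4}{m^2}\cdot\frac49\int_0^1(1-t^2)^{1/8}dt\ge\frac{1.4}{m^2}\cdot\frac49\Big(\frac2e\Big)^{1/4}>\frac{0.57}{m^2}.$$
Since $\delta>0$, this contradicts (3.2).

*The cases $p=4$ and $p=6$.* Let $1-\delta_{kl\dots}$ be the average of $\operatorname{Re}\Psi(\pi)$ over the partitions whose non-singleton blocks have sizes $k,l,\dots$. By Lemma 1.1 all the $\delta_{kl\dots}$ are non-negative, and $\delta_2\ge1-\|S\|_p^2>0$. The moment-cumulant formula turns the inequality $\mathcal E_0((X^2-1)^2)\ge0$ into
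$$3\delta_{22}\le2\delta_2+2\delta_4.\tag{3.3}$$
For $p=4$, the identity (1.1) with $t=-1/3$ reads $54\delta_2+24\delta_3+6\delta_4=3\delta_{22}$. This contradicts (3.3).

For $p=6$, with $t=-1/5$, it reads
$$\begin{aligned}9375\delta_2+5000\delta_3+2250\delta_4&+720\delta_5+120\delta_6+15\delta_{222}\\&=1125\delta_{22}+600\delta_{23}+90\delta_{24}+40\delta_{33}.\end{aligned}\tag{3.4}$$
Take $T=1/\sqrt2$ and $y=\sqrt2(X+T)$. The variable $\sqrt2\,\xi$ takes the values $1\pm\sqrt2$, and its cumulants of orders $2,\dots,6$ are $1,2,2,-8,-56$. The polynomial
$$3(y+7)^2(y^2-2y-1)^2=3y^6+30y^5-15y^4-492y^3+465y^2+630y+147$$
is non-negative and vanishes at $1\pm\sqrt2$, so $\Delta_T$ is non-positive on it. Dropping some non-negative terms, we get
$$600\delta_{23}+90\delta_{24}+40\delta_{33}\le984\delta_3+30\delta_4+240\delta_5+168\delta_6+45\delta_{22}.$$
Lemma 1.1 gives $\delta_4\ge1-\sqrt h\ge\delta_6/2$. Together with (3.3), this bounds the right side of (3.4) by $780\delta_2+984\delta_3+1146\delta_4+240\delta_5$. That is strictly less than the left side, a contradiction. ∎

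It remains to prove Sublemma 3.2. From now on $m\ge7$ is odd, $w=\sigma+i\theta$ and $T=\tanh p\sigma$. We have $U''=pmR$ and $V''=pmG$, where
$$R=\operatorname{Im}(Z^n\sinh w),\qquad G=\frac{2\alpha}{pm}+\frac{\rho\cos\theta\,\sinh2\sigma}{2\sinh m\sigma}\Lambda^n+\beta(X+T)^n.$$
We choose $\alpha$ and $\rho$ so that $G-R$ is orthogonal to $1$ and $X$ on $[-1,1]$. We can then choose $\ell$ so that $V-U$ and its derivative vanish at both $1$ and $-1$. Two lemmas are needed.

**Lemma 3.3.** *We have $\alpha\ge0$ and $\rho\ge0.7$. If $\beta=0$, then $\rho\ge3/4$.*

**Proof.** Put $J_0(P)=\frac m2\int_{-1}^1P$ and $J_1(P)=\frac{mp}2\int_{-1}^1XP$. For $P=(\cosh z+X\sinh z)^n$, direct integration gives
$$J_0=\frac{\sinh mz}{\sinh z},\qquad J_1=\frac{p\cosh mz}{\sinh z}-\frac{\sinh pz}{\sinh^2z},\qquad\frac{J_1}{J_0}=m\coth mz-\coth z=:\mu(z).$$
The function $\mu$ is the logarithmic derivative of a sum of exponentials, so it increases on $\mathbb R$.

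Let $\mu_R,\mu_\Lambda,\mu_T$ be the values of $J_1/J_0$ for $R$, $\Lambda^n$ and $(X+T)^n$. Put $\kappa=|\sinh w|^2=\sinh^2\sigma+\sin^2\theta$. Taking $z=w$, $z=2\sigma$ and $z=p\sigma+i\pi/2$, we find
$$J_0(R)=\cos\theta\cosh m\sigma,\qquad\mu_R=\Big(m+\frac{\sin^2\theta}\kappa\Big)\tanh m\sigma-\frac{\sinh\sigma\cosh\sigma}\kappa,$$
$$\mu_\Lambda=\mu(2\sigma),\qquad\mu_T=\mu(p\sigma)+\frac2{\sinh2p\sigma}-\frac{2m}{\sinh2mp\sigma}\ge\mu_\Lambda.$$
We claim that
$$\tfrac34\mu_\Lambda\le\mu_R\le\mu_\Lambda.\tag{3.5}$$

For the lower bound, put
$$t_j=\frac{\sinh\sigma\cosh\sigma}{\sinh^2\sigma+\sin^2(j\pi/2m)}\qquad(1\le j\le m).$$
Then $t_j$ decreases and $j^2t_j$ increases with $j$. Partial fractions give
$$\mu_\Lambda=t_1+t_2+\dots+t_{m-1},\qquad m\tanh m\sigma=2(t_1+t_3+\dots+t_{m-2})+t_m.$$
In particular, $t_1\le\frac9{20}m\tanh m\sigma$ and $\mu_\Lambda\ge\frac m2\tanh m\sigma$. Since $\sin(\pi/2m)\le\frac pm\sin\theta$,
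$$\frac{\sinh\sigma\cosh\sigma}\kappa-t_1\le\frac{\sin^2\theta}\kappa\cdot\frac{2m+1}{m^2}\,t_1\le\frac{\sin^2\theta}\kappa\tanh m\sigma.$$
Thus $\mu_R\ge t_1+2(t_3+t_5+\dots+t_{m-2})+t_m$. The lower bound in (3.5) now follows from
$$3t_2\le t_1+5t_3,\qquad3t_j\le5t_{j+1}\ \ (j\ge4),\qquad3t_{m-1}\le4t_m.$$
The first two come from the monotonicity properties of $t_j$, and the last from $\cos^2(\pi/2m)\ge3/4$.

For the upper bound, put $y=\sinh^2\sigma$, $a=\sin^{-2}\theta$, and
$$\Pi=\frac{\sinh2m\sigma}{m\sinh2\sigma}=\sum_{k\ge0}e_ky^k,\qquad e_k=\frac{4^k}{(2k+1)!}\prod_{j=1}^k(m^2-j^2).$$
The formulas for $\mu_R,\mu_\Lambda$ and the bound $\tanh m\sigma\le m\tanh\sigma$ give
$$(\mu_\Lambda-\mu_R)\sinh2\sigma=1+\frac1\Pi-\frac{2\cosh^2\sigma+\sinh2\sigma\tanh m\sigma}{1+ay}\ge1+\frac1\Pi-\frac{2+2py}{1+ay}.$$
So it suffices to show that $(1-(a-2p)y)\Pi\le1+ay$. This holds coefficient by coefficient, because $a\ge2p^2/5$ and $p\ge8$ imply
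$$e_1=\tfrac23p(p-2)\le2a-2p,\qquad e_{k+1}\le\tfrac15(m^2-4)e_k\le(a-2p)e_k\quad(k\ge1).$$
This proves (3.5).

Put $\rho'=\beta J_0((X+T)^n)/J_0(R)\ge0$. The equations defining $\alpha$ and $\rho$ are
$$\mu_R=\rho\mu_\Lambda+\rho'\mu_T,\qquad2\alpha/p=(1-\rho-\rho')J_0(R).$$
Since $\mu_R\le\mu_\Lambda\le\mu_T$, we get $\rho+\rho'\le1$, that is, $\alpha\ge0$.

Finally, $J_1((X+T)^n)$ is an odd polynomial in $T$ with non-negative coefficients. It is therefore at most $TJ_1((X+1)^n)=Tn2^n$. Using $T\le\frac pm\tanh m\sigma$, we obtain
$$\frac{\rho'\mu_T}{\mu_\Lambda}\le\frac{\beta\,2^m}{\cos\theta}\cdot\frac{np}{m^2}\le\frac{0.28\cdot128}{735\cos(\pi/16)}<0.05.$$
The bounds on $\rho$ follow from (3.5). ∎

Write $Z=re^{i\varphi}$ and $\chi=\arg\sinh w\in(\theta,\pi/2)$. As $X$ runs over $\mathbb R$, the point $Z$ describes a line missing the origin, and $\varphi$ increases from $\chi-\pi$ to $\chi$. The points $X=\pm1$ correspond to $\varphi=\pm\theta$. Let $\varphi^*\in[0,\pi/2]$ be the distance from $\varphi$ to $\pi\mathbb Z$.

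**Lemma 3.4.** *If $\pm X\ge1$, then $\pm V'>0$. If moreover $\varphi^*\ge2\pi/m$, then $|V'|\ge p\,r^m$.*

**Proof.** We have $\pm V'(\pm1)=\pm U'(\pm1)=pe^{\pm m\sigma}\cos\theta$. Integrating $V''$ and using $\alpha\ge0$, we get for $\pm X\ge1$
$$\pm\frac{V'}p\ge A\cos\theta+\beta\big(|X+T|^m-(1\pm T)^m\big),\qquad A=e^{\pm m\sigma}+\rho\,\frac{|\Lambda^m-e^{\pm2m\sigma}|}{2\sinh m\sigma}.\tag{3.6}$$
This proves the first assertion.

Now assume that $\varphi^*\ge2\pi/m$. Put $M=\cosh\sigma+X\sinh\sigma$ and $N=\sinh\sigma+X\cosh\sigma$. Then
$$Z=M\cos\theta+iN\sin\theta,\qquad r^2=M^2+(X^2-1)\sin^2\theta,$$
$$1=M\cosh\sigma-N\sinh\sigma,\qquad\Lambda=M\cosh\sigma+N\sinh\sigma.$$
Since $\varphi^*\ge4\theta$, we also have $|N|\ge4|M|$.

*Case 1: $m\sigma>2$.* Here $\beta=0$ and $\rho\ge3/4$, so $A\ge\frac34e^{-m\sigma}\max(1,|\Lambda|)^m$. Also $e^{-\sigma}\sinh\sigma\ge\frac2me^{-2/m}\ge1.09\,\theta$. Therefore
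$$e^{-\sigma}\max(1,|\Lambda|)=|M|+(|N|-|M|)e^{-\sigma}\sinh\sigma\ge\frac{r\,k(\varphi^*)}{\cos\theta},$$
where $k(y)=\cos y+1.09\sin(y-\theta)$.

The function $k$ is concave on $[2\pi/m,\pi/2]$, and $k(\pi/2)>1.06$. At $y=2\pi/m<0.9$ we have $k(y)\ge1-y^2/2+3y/4\ge1+1/m$. Hence $k^m\ge4/3$ on the whole interval, and $A\cos\theta\ge r^m$.

*Case 2: $m\sigma\le2$.* Put $\eta=1-2^{-2/(m-2)}$. We first check that
$$m\cdot m!!\,\eta^{1-m/2}\sin^m\theta\le0.28.\tag{3.7}$$
For $m=7$ the left side is less than $0.275$. For $m\ge9$ we have $1/\eta\le(m-1)/(2\log2)$, so the left side is at most
$$b_m=m\cdot m!!\Big(\frac\pi{2(m+1)}\Big)^m\Big(\frac{m-1}{2\log2}\Big)^{m/2-1}.$$
Now $b_9<0.23$ and $b_{m+2}/b_m\le\frac{\pi^2}{8e\log2}\cdot\frac{(m+2)^2}{m(m+1)}<1$. This proves (3.7).

Define $Y\ge0$ by $Y^2=\big(r^2-(X+T)^2\sin^2\theta\big)_+$. By convexity and (3.7),
$$r^m\le(1-\eta)^{1-m/2}Y^m+\eta^{1-m/2}|X+T|^m\sin^m\theta\le2Y^m+\beta|X+T|^m.$$
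In view of (3.6), it suffices to prove that
$$A\cos\theta-\beta(1\pm T)^m\ge2Y^m.\tag{3.8}$$

Suppose that $X\ge1$. Then $Y\le M$, and $N\ge4M$ gives
$$\Lambda\ge M(e^\sigma+3\sinh\sigma),\qquad e^{2\sigma}\le M(e^\sigma-3\sinh\sigma).$$
Hence $\Lambda^m-e^{2m\sigma}\ge6mM^me^{n\sigma}\sinh\sigma\ge6M^m\sinh m\sigma$. Since $3\rho\cos\theta>2$ and $\beta2^m<\cos\theta$, (3.8) follows.

Suppose that $X\le-1$. Put $s=e^{2\sigma}$ and $v=(|X|-1)e^\sigma\sinh\sigma$. Then $e^\sigma M=1-v$ and $s\Lambda=1-(1+s)v$, so
$$B:=e^{m\sigma}A=1+\rho\,\frac{1-(1-(1+s)v)^m}{s^m-1}.$$
We have $X^2-1-(X+T)^2\le2T(|X|-1)$ and $T(1+\coth\sigma)\sin^2\theta\le(p+1)\theta^2<0.35$. It follows that
$$(e^\sigma Y)^m\le y:=(1-1.3v+v^2)^{m/2}.$$
Since $B\ge1$, $\cos\theta>0.98$ and $\beta e^{m\sigma}<0.003$, inequality (3.8) will follow from $B\ge2.1y$. There are three ranges.

(a) Let $v\le0.3$. The inequality $v/\sinh\sigma=|N|-M\ge3M$ gives $1/s\ge1-v$. With $t=(1-v)^m$, we have $y\le\sqrt t$ and
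$$B\ge1+0.7\,\frac{1-t^2}{1/t-1}=1+0.7(t+t^2)\ge0.825+1.4t\ge2.1\sqrt t.$$

(b) Let $0.3\le v\le1$. Then $y\le0.7^{7/2}<0.29$, while $B\ge1$.

(c) Let $v\ge1$. Since $s\le e^{4/7}<2$, we have
$$B\ge0.7\big(v+(v-1)/s\big)^m\ge0.7\big(1+1.5(v-1)\big)^m.$$
On the other hand, $y\le(\sqrt{0.7}+v-1)^m\le0.29\big(1+1.2(v-1)\big)^m$. ∎

**Proof of Sublemma 3.2.** By Lemma 3.3, only $V\ge U$ remains to be shown. Each of $1,\Lambda,X+T$ is a real linear form in $Z$. So $G/r^n$ is a non-negative combination of functions $\cos^n(\varphi-\varphi_j)$. Also $R/r^n=\sqrt\kappa\sin(n\varphi+\chi)$. Thus $D(\varphi)=(G-R)/r^n$ extends to a $\pi$-periodic function satisfying $D''+n^2D\ge0$.

On the interval $0<n\varphi+\chi<\pi$, this says that $D/\sin(n\varphi+\chi)$ is a convex function of $\cot(n\varphi+\chi)$. On the two adjacent intervals of length $\pi/n$ the sine is non-positive, so $D\ge0$ there. Hence the set $\{D<0\}\cap[-\pi/n,\pi/n]$ is an interval.

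We may assume that $G\ne R$. Being orthogonal to affine functions, $G-R$ changes sign at least twice in $(-1,1)$. Both endpoints of the above interval therefore lie in $(-\theta,\theta)$. On $[-1,1]$, the function $V-U$ is successively convex, concave and convex, with double zeros at the ends. So it is non-negative there. We have also shown that
$$(V-U)''\ge0\quad\text{whenever }\theta\le\varphi^*\le\pi/m.\tag{3.9}$$

It now suffices to show that $\pm(V-U)'\ge0$ for $\pm X\ge1$. There $\varphi^*\ge\theta$ and, as $m$ is odd, $\pm U'=p\,r^m\sin m\varphi^*$. If $\varphi^*\ge\pi/m$, the inequality follows from Lemma 3.4, because the sine is non-positive for $\pi/m\le\varphi^*\le2\pi/m$.

On each of the remaining intervals, $\pm(V-U)'$ is non-decreasing in $|X|$ by (3.9). The endpoint nearest to the origin is either $\pm1$ or a point where $\varphi^*=\pi/m$, and the inequality is already known there. ∎

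## §4. Applications

Martingale difference sequences are $p$-orthogonal. Combining (0.1) with Burkholder's commutative examples [B], we obtain the sharp upper Burkholder–Gundy inequality for even exponents.

**Corollary 4.1.** *For even $p$, every finite non-commutative martingale difference sequence $d$ satisfies $\|\sum d_k\|_p\le(p-1)S(d,p)$, and the constant is best possible.*

Our method does not determine the martingale constant for other values of $p$.

Inequality (0.1) also applies to Fourier series with operator coefficients. Let $\Gamma$ be a $p$-dissociate subset of a discrete group, meaning that $t_1^{-1}t_2\cdots t_{p-1}^{-1}t_p\ne e$ for distinct $t_j\in\Gamma$. If $\lambda$ is the left regular representation, then every finitely supported family $a=(a_t)$ in $L_p(\tau)$ satisfies
$$\Big\|\sum_{t\in\Gamma}\lambda(t)\otimes a_t\Big\|_p\le(p-1)S(a,p).$$

Finally, Lemma 1.1 gives the converse inequality left open in [P, §3]. For commutative versions, see [P, Theorem 2.1] and [Z].

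**Proposition 4.2.** *Every finite $p$-orthogonal family in $L_p(\tau)$ satisfies*
$$S(d,p)\le2^{1/p}\,p!\,\max\Big\{\Big\|\sum d_i\Big\|_p,\ \Big(\sum\|d_i\|_p^p\Big)^{1/p}\Big\}.$$

**Proof.** The reduction to self-adjoint $d_i$ accounts for the factor $2^{1/p}$. Take $x_i=d_i$ and $f=\sum d_i$, and normalize so that $\|S\|_p=1$. We may assume that $\|f\|_p\le1$.

In (1.1) with $t=1$, all pairings have the same coefficient $\pm1$. The sum of their terms $\Psi(\pi)$ is $\mathbb E\tau((\sum g_id_i)^p)$, which is at least $\tau(S^p)=1$ by Jensen's inequality. Every other partition has a singleton or a block of size at least 3. For these, Lemma 1.1 and homogeneity in $f$ give $|\Psi(\pi)|\le\max(\|f\|_p,h^{1/p})$. The absolute values of the coefficients in (1.1) add up to $p!$, so $1\le p!\max(\|f\|_p,h^{1/p})$. ∎
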